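\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{\bf A short proof of an upper bound for weak $B_k$--sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that $|A|\le 22kN^{1/k}$ whenever no $2k$
different elements of $A\subseteq[N]$ satisfy $x_1+\dots+x_k=y_1+\dots+y_k$.
This contains the bound $16k^{3/2}N^{1/k}$ of Schoen and Shkredov and improves
its dependence on $k$.
\end{abstract}

\section{Introduction}

Let $k\ge 2$ and $[N]=\{1,\dots,N\}$. A $B_k$--set is a set of integers in which
\begin{equation}\label{eq:main}
x_1+\dots+x_k=y_1+\dots+y_k
\end{equation}
holds only when the two sides agree up to order. Counting $k$--fold sums shows
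that such a set $A\subseteq[N]$ has $O(kN^{1/k})$ elements, and Green
\cite{green} obtained
$$
|A|\le(1+o(1))(1+\e_k)\frac{k}{2e}N^{1/k}.
$$
Here and below $o(1)$ refers to $N\to\infty$, while $\e_k$ denotes a quantity
tending to zero as $k\to\infty$. Bose and Chowla \cite{BC} constructed
$B_k$--sets in $[N]$ of size $(1-o(1))N^{1/k}$.

A weak $B_k$--set, or $B_k^*$--set, is only required to have no solution of
(\ref{eq:main}) in $2k$ different elements. A sum may now have many
representations, so the counting argument fails. Nevertheless, Ruzsa
\cite{ruzsa} bounded the size of a $B_k^*$--set $A\subseteq[N]$ by
$(1+o(1))k^{2-1/k}N^{1/k}$, and Timmons \cite{timmons} replaced $k^{2-1/k}$ by
$(1+\e_k)k^2/4$. Schoen and Shkredov \cite{SS} lowered the power of $k$, proving
that
\begin{equation}\label{eq:SS}
|A|\le 16k^{3/2}N^{1/k}\qquad\text{for } N\ge(2k^{9/2})^k .
\end{equation}
Their proof combines Ruzsa's moment estimates, a random splitting of $A$, an
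iterative deletion of elements that controls the shorter equations, and an
intersection theorem of Deza, Erd\H{o}s and Frankl. Recently Frederickson and
Yepremyan \cite{FY} obtained the bound $O_k(N^{1/k})$, stated with an
unspecified constant, for a larger class of sets.

We give a direct proof of the following stronger form of (\ref{eq:SS}).

\begin{theorem}\label{t:main}
For all $k\ge 2$ and $N\ge 1$, every $B_k^*$--set $A\subseteq[N]$ satisfies
$$
|A|\le 22\,kN^{1/k}.
$$
\end{theorem}

Since $22<16\sqrt2\le16\sqrt k$, this gives (\ref{eq:SS}) with no condition on
$N$. The dependence on $k$ is of the same order as in Green's bound for
$B_k$--sets.

The proof uses none of the four ingredients listed above. We evaluate the
elementary symmetric polynomial of degree $2k$ at cosines whose frequencies run
over a translate of $A$. The $B_k^*$ property makes these values sum to zero.
One of them is large, and none can be very negative, so there must be many of
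them. This way of using a Fourier identity is that of Delsarte \cite{delsarte}
in coding theory. On vectors of signs our polynomials are multiples of the
Krawtchouk polynomials. Their recurrence, and the location of their zeros by
means of a tridiagonal matrix, are classical (see \cite[Chapter~5]{MS} and
\cite{BN}); we prove the little that is needed. We do not know of an earlier
application of these ideas to weak $B_k$--sets of integers.

\section{The proof of the theorem}

For $u=(u_1,\dots,u_n)\in\mathbb{R}^n$ let $E_0(u)=1$ and
$$
E_j(u)=\sum_{\substack{r_1,\dots,r_j\in[n]\\ \text{distinct}}}
u_{r_1}\cdots u_{r_j}\,,\qquad 1\le j\le n .
$$
The sum is over ordered tuples, so $E_j$ is $j!$ times the elementary symmetric
polynomial of degree $j$.

We begin by translating $A$ so that no signed sum of $2k$ different elements
vanishes, whatever the signs. This lets us work with real cosines.

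\begin{lemma}\label{l:cos}
Let $A\subseteq[N]$ be a $B_k^*$--set, and put $B=A+(k-1)N/2$ and $q=k(k+1)N$.
Then for any distinct $b_1,\dots,b_{2k}\in B$,
$$
\sum_{t=0}^{q-1}\,\prod_{j=1}^{2k}\cos(2\pi b_jt/q)=0 .
$$
\end{lemma}

\begin{proof}
The product is the average of $e^{2\pi imt/q}$ over the $2^{2k}$ signed sums
$m=\pm b_1\pm\dots\pm b_{2k}$. Each $m$ is an integer, because the number of
terms is even. It therefore suffices to show that $0<|m|<q$.

The $b_j$ are distinct and satisfy $(k-1)N/2<b_j\le(k+1)N/2$, which gives
$|m|<q$. If each sign occurs $k$ times, then the translation cancels, and
$m\ne0$ by the $B_k^*$ property. Otherwise one sign occurs at least $k+1$ times
and the other at most $k-1$ times, so that
$$
|m|>(k+1)\frac{(k-1)N}{2}-(k-1)\frac{(k+1)N}{2}=0 ,
$$
and again $m\neq 0$.
\end{proof}

The other ingredient is a pointwise inequality which does not involve $A$.

\begin{lemma}\label{l:poly}
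If $n\ge2k$ and $u\in[-1,1]^n$, then $E_{2k}(u)\ge-(8kn)^k$.
\end{lemma}

\begin{proof}
Since $E_{2k}$ is affine in each variable, we can move the coordinates of $u$ to
$\pm1$, one at a time, without increasing its value. So assume that
$u\in\{-1,1\}^n$, and put $s=u_1+\dots+u_n$. For $1\le j<k+k$ we have
\begin{equation}\label{eq:rec}
sE_j(u)=E_{j+1}(u)+c_jE_{j-1}(u),\qquad\text{where }\ 0<c_j=j(n-j+1)\le2kn .
\end{equation}
To see this, expand the left side into terms $u_ru_{r_1}\cdots u_{r_j}$. Those
with $r\notin\{r_1,\dots,r_j\}$ add up to $E_{j+1}(u)$. In each of the others the
factor $u_r^2=1$ drops out and leaves a term of $E_{j-1}(u)$. Every such term
arises $c_j$ times, since the repeated index has $j$ possible positions and
$n-j+1$ possible values.

Let $J$ be the $2k\times2k$ matrix with $J_{j,j+1}=J_{j+1,j}=\sqrt{c_j}$ and
zeros elsewhere. It is real and symmetric, so its eigenvalues are real. Their
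absolute values are bounded by the largest row sum, and hence by $2\sqrt{2kn}$.
Let $P_j(z)$ be the leading $j\times j$ minor of $zI-J$, with $P_0=1$. Then
$P_1=z$, and expansion along the last row gives
$$
P_{j+1}=zP_j-c_jP_{j-1}.
$$
Comparing with (\ref{eq:rec}), we find that $E_{2k}(u)=P_{2k}(s)$. The recurrence
also shows that $P_j(-z)=(-1)^jP_j(z)$. Thus the characteristic polynomial
$P_{2k}$ of $J$ is a monic polynomial in $z^2$, and
$$
E_{2k}(u)=(s^2-\mu_1)\cdots(s^2-\mu_k),
$$
where each $\mu_j$ is the square of an eigenvalue of $J$ and so lies in
$[0,8kn]$. If $s^2\ge8kn$, all the factors are nonnegative. If $s^2<8kn$, all of
them have absolute value at most $8kn$. In both cases the lemma follows.
\end{proof}

Together, the two lemmas give a slightly more precise bound than
Theorem~\ref{t:main}.

\begin{theorem}\label{t:precise}
Every $B_k^*$--set $A\subseteq[N]$ satisfies
$$
|A|\le 2k+8k\big(k(k+1)N\big)^{1/k}.
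$$
\end{theorem}

We have $k(k+1)\le6^{k/2}$, since equality holds for $k=2$ and each increase of
$k$ by one at most doubles the left side. Hence Theorem~\ref{t:precise} yields
$$
|A|\le(2+8\sqrt6\,)\,kN^{1/k}\le22\,kN^{1/k},
$$
which is Theorem~\ref{t:main}.

\begin{proof}[Proof of Theorem~\ref{t:precise}]
We may assume that $n=|A|\ge2k$. With $B$ and $q$ as in Lemma~\ref{l:cos}, let
$$
u(t)=\big(\cos(2\pi bt/q)\big)_{b\in B}\in[-1,1]^n .
$$
Summing the identity of Lemma~\ref{l:cos} over all $2k$--tuples of distinct
elements of $B$ gives $\sum_{t=0}^{q-1}E_{2k}(u(t))=0$. As $u(0)=(1,\dots,1)$,
Lemma~\ref{l:poly} implies that
$$
n(n-1)\cdots(n-2k+1)=-\sum_{t=1}^{q-1}E_{2k}(u(t))\le q\,(8kn)^k .
$$
Pair the factors on the left from the two ends. For $0\le j<k$ we have
$$
(n-j)(n-2k+1+j)=n(n-2k+1)+j(2k-1-j)\ge n(n-2k).
$$
Therefore $n^k(n-2k)^k\le q(8kn)^k$, that is, $n\le2k+8kq^{1/k}$.
\end{proof}

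The argument applies equally to a $B_k^*$--set $A$ in any finite abelian group
$G$. Put $B=\{1\}\times A\subseteq\Z_{2k+1}\times G$. A signed sum of $2k$
different elements of $B$ has a nonzero first coordinate unless each sign occurs
$k$ times, and in that case its second coordinate is nonzero. Replacing $u(t)$
by $(\operatorname{Re}\chi(b))_{b\in B}$, where $\chi$ runs over the characters
of $\Z_{2k+1}\times G$, we obtain
$$
|A|\le2k+8k\big((2k+1)|G|\big)^{1/k}.
$$
As noted in \cite{FY}, the bound $O_k(|G|^{1/k})$ follows from a theorem of
Janzer \cite{janzer}. For $G=\Z_2^d$ the problem concerns linear codes with no
word of weight $2k$, which were studied in \cite{BCZ} and \cite{sidorenko}, and
our vanishing sum is then one of the MacWilliams identities.

\end{document}
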